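\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bbm,hyperref}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1.2in,bottom=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Zig}{\mathsf{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\Web}{\mathbf{Web}}
\newcommand{\Qc}{Q_{\preceq}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cc}{\mathtt{c}}
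\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\mg}{\mathrm{mg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Affine zigzag Schur algebras]{Affine zigzag Schur algebras and imaginary strata for KLR algebras in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth described the imaginary strata of KLR algebras of affine {\tt ADE} type by affine zigzag algebras, assuming that the characteristic is zero or large and that the convex preorder is balanced. We describe the strata without either assumption. We define {\em affine zigzag Schur algebras} over the integers, and prove that over every field, and for every convex preorder, they are graded Morita equivalent to the imaginary strata. For balanced preorders the equivalence holds over $\Z$. We deduce the conjecture of Davidson, Kujawa and Muth that the imaginary strata are presented by affine zigzag webs.
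\end{abstract}

\maketitle

\section{Introduction}

Let $R_\theta$ be a KLR algebra of untwisted affine {\tt ADE} type over a field $\kk$ of characteristic $p\geq0$. A convex preorder on the positive roots determines a stratification of the category of finitely generated graded $R_\theta$-modules; see \cite{McN,KMStrat}, and \cite{Mu1} for arbitrary $p$. The strata are built from the semicuspidal algebras $C_{n\al}$, where $\al$ is an indivisible positive root. If $\al$ is real, $C_{n\al}$ is Morita equivalent to an algebra of symmetric polynomials. This paper is about the remaining algebras $C_{n\de}$, where $\de$ is the null root.

For a balanced preorder, Kleshchev and Muth \cite{KM} identified an idempotent truncation of $C_{n\de}$ with the affine zigzag algebra $W_n=\Zig_n^{\mathrm{aff}}$ of the underlying finite Dynkin diagram. This is a Morita equivalence if $p=0$ or $p>n$. For $0<p\leq n$ the algebra $W_n$ has too few irreducible modules. Maksimau and Minets \cite{MM} settled type ${\tt A}_1^{(1)}$ in all characteristics, using torsion sheaves on $\mathbb P^1$. For the other types, answers have been conjectured by Lai and Minets \cite[Conjecture 8.3]{LM} and by Davidson, Kujawa and Muth \cite[Conjecture 1.6.1]{DKM}. We determine $C_{n\de}$ up to Morita equivalence in all {\tt ADE} types and all characteristics.

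The answer is defined in terms of $W_n$, taken over $\Z$. This ring is generated by the $n$th tensor power of the zigzag algebra, commuting variables $z_1,\dots,z_n$, and the symmetric group $\Si_n$. To each composition $\la$ of $n$ whose parts are colored by vertices of the finite Dynkin diagram we attach a signed Young symmetrizer $x_\la\in W_n$. Put
$$E_n:=\End_{W_n}\Big(\bigoplus_\la x_\la W_n\Big).$$
The {\em affine zigzag Schur algebra} $\Sch_n$ is the subring of $E_n$ generated by the degree zero component, the elements of the zigzag algebra acting on parts of size one, and the products of the variables $z_r$ over single parts (Definition~\ref{DSchur}). It is a proper subring of full rank when $n\geq2$.

\vspace{2mm}\noindent{\bf Theorem A.}
{\em Let $n\geq1$.
\begin{enumerate}
\item[(i)] For a balanced convex preorder and any commutative ring $\kk$, the algebra $C_{n\de}$ over $\kk$ is graded Morita equivalent to $\Sch_n\otimes_\Z\kk$.
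\item[(ii)] If $\kk$ is a field, of any characteristic, the same holds for every convex preorder.
\end{enumerate}}
\vspace{2mm}

The two parts are proved as Theorems~\ref{TMain} and \ref{TOrders}. The equivalence in (i) is given by an explicit idempotent, and the proof produces a $\Z$-basis of $\Sch_n$. Combining it with the basis theorem of \cite{DKM}, we obtain generators and relations. Let $\Web_n$ be the algebra of all morphisms between objects of total thickness $n$ in the affine web category of the zigzag superalgebra, defined over $\Z$ in \cite{DKM}.

\vspace{2mm}\noindent{\bf Theorem B.}
{\em There is an isomorphism $\Web_n\cong\Sch_n$. Hence, over any field and for any convex preorder, $C_{n\de}$ is Morita equivalent to $\Web_n\otimes_\Z\kk$.}
\vspace{2mm}

This is \cite[Conjecture 1.6.1]{DKM}, read as a statement about module categories; it is proved in \S\ref{SSWebs}. As in \cite{KM} and \cite{DKM}, the KLR algebras have the geometric choice of parameters. We do not treat the deformed parameters in type {\tt A} studied in \cite{Mu3}, and we make no claim about the algebras of \cite{LM}.

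Our starting point is the isomorphism of \cite{KM}, which already determines $C_{n\de}$ over $\Q$. The problem is to find the integral form. We use the Gelfand--Graev idempotents of Kleshchev and Muth \cite{KMImag} and Evseev and Kleshchev \cite{EK}; in degree zero we recover the imaginary Howe duality of \cite{KMImag}. The idea of generating an integral form by its degree zero part and a few further elements comes from \cite{EK}, and our further elements correspond to the web generators of \cite{DKM}. The central step is Proposition~\ref{PSingle}, which computes the morphisms between Gelfand--Graev idempotents with one part, uniformly in all types. In type ${\tt A}_1^{(1)}$ these form the ring of tautological classes of \cite{MM}. The passage from balanced to arbitrary preorders by reflection functors is due to Murata \cite{Mu3}; we include the short argument.

\section{Preliminaries}

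\subsection{Basic notation}
Rings and modules are $\Z$-graded. Until \S\ref{SSOrders} the ground ring is $\Z$, and other ground rings are obtained by extending scalars. We write $\dim_q$ for graded rank. We put $\Sym_m:=\Z[z_1,\dots,z_m]^{\Si_m}$ with $\deg z_r=2$, and $(q^2)_m:=\prod_{k=1}^m(1-q^{2k})$.

\subsection{Affine root system}
Let $(\cc_{ij})_{i,j\in I}$ be a Cartan matrix of untwisted affine {\tt ADE} type, with $I=\{0,1,\dots,l\}$ and affine vertex $0$. Put $I':=I\setminus\{0\}$. Let $\al_i$ be the simple roots, $Q_+$ their non-negative span, and $(\al_i,\al_j)=\cc_{ij}$. Let $\Phi'$ be the finite root system of $I'$, with positive roots $\Phi'_+$. Put $d:=\height(\de)$. Elements $i,j\in I'$ are {\em neighbors} if $\cc_{ij}=-1$. Let $\Par_n$ be the set of $l$-multipartitions of $n$.

A {\em convex preorder} is a total preorder $\preceq$ on the positive affine roots in which two distinct roots are equivalent exactly when both are imaginary, and a root which is a sum of two positive roots lies between them. It is {\em balanced} if $\al_i\succ\de$ for all $i\in I'$. Until \S\ref{SSOrders} the preorder is balanced. The roots $\preceq\de$ are then $k\de-\be$ with $k\geq1$ and $\be\in\Phi'_+\cup\{0\}$. Let $\Qc$ be the monoid they generate.

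\begin{Lemma}\label{LCone}
Let $i\in I'$ and $m\geq0$.
\begin{enumerate}
\item[(i)] If $\be\in\Phi'_+\cup\{0\}$ and $(\be,\al_i)\leq0$, then $m(\de-\be)+\al_i\notin\Qc$.
\item[(ii)] If $\be\in\Phi'_+$ and $(\be,\al_i)\geq0$, then $m(\de-\be)-\al_i\notin\Qc$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Otherwise, comparing coefficients of $\al_0$, we get $m\be\mp\al_i=\be^1+\dots+\be^m$ with all $\be^k\in\Phi'_+\cup\{0\}$. This is impossible in (i) if $\be=0$. If $\be\neq0$, pair both sides with $\be$. The left side gives at least $2m$, while $(\be,\be^k)\leq2$ with equality only for $\be^k=\be$. So all $\be^k$ equal $\be$, and $\al_i=0$, which is absurd.
\end{proof}

\subsection{KLR algebras}
For $\theta\in Q_+$, let $R_\theta$ be the KLR algebra of \cite{KL,Ro} in the conventions of \cite[\S2.4]{KM}. Its generators are the idempotents $1_{\bi}$ for words $\bi$ of weight $|\bi|=\theta$, the dots $y_r$, and the crossings $\psi_r$. We have $\deg y_r=2$, $\deg\psi_r1_{\bi}=-\cc_{i_r,i_{r+1}}$, and
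\begin{align*}
(y_t\psi_r-\psi_ry_{s_r(t)})1_{\bi}&=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})1_{\bi},\\
\psi_r^21_{\bi}&=\pm(y_r-y_{r+1})^{-\cc_{i_r,i_{r+1}}}1_{\bi}\qquad(i_r\neq i_{r+1}).
\end{align*}
Also $\psi_r^21_{\bi}=0$ if $i_r=i_{r+1}$. The braid relation for $\psi_r,\psi_{r+1}$ holds on $1_{\bi}$ if $i_r\neq i_{r+2}$, and otherwise it holds up to a polynomial in the dots. Let $\tau$ be the anti-involution fixing the generators.

A reduced expression for a permutation $w$ gives an element $\psi_w$. The {\em length} of a monomial in the generators is the number of crossings in it. We use the following standard facts from \cite[\S2]{KL}.
\begin{enumerate}
\item[(K1)] Changing the reduced expression changes $\psi_w$ by monomials of length at most $\ell(w)-3$. The element $y_{w(t)}\psi_w-\psi_wy_t$ is a combination of monomials of length less than $\ell(w)$.
\item[(K2)] Let $R_{\underline\theta}\subseteq R_\theta$ be a parabolic subalgebra, with identity $1_{\underline\theta}$. Then $1_{\underline\theta}R_\theta=\sum_wR_{\underline\theta}\psi_w$, summed over the $w$ which preserve the order of the strands arriving in each block. Any reduced expressions may be used, and monomials of length less than $N$ involve only terms with $\ell(w)<N$. Similarly $1_{\underline\eta}R_\theta1_{\underline\theta}=\sum_wR_{\underline\eta}\psi_wR_{\underline\theta}$, summed over minimal double coset representatives.
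\item[(K3)] The nil-Hecke algebra $R_{m\al_i}$ is the full endomorphism ring of $\Z[y_1,\dots,y_m]$ over the symmetric polynomials. This module is free, with a basis containing $1,y_1,\dots,y_1^{m-1}$. Let $\psi_0:=\psi_{w_0}$, where $w_0$ is the longest element, and $y_0:=y_2y_3^2\cdots y_m^{m-1}$. Then $\tau(\psi_0)=\psi_0=\psi_0y_0\psi_0$, so $\ga_{i,m}:=\psi_0y_0$ is an idempotent. We have $\psi_r\ga_{i,m}=0$ for all $r$, and $\ga_{i,m}$ fixes every vector killed by all the $\psi_r$. The ring $\ga_{i,m}R_{m\al_i}\ga_{i,m}$ consists of the symmetric polynomials times $\ga_{i,m}$.
\end{enumerate}

\subsection{Semicuspidal algebras}
Let $\kk$ be a field and, for the moment, let $\preceq$ be any convex preorder. An $R_{n\de}$-module $V$ over $\kk$ is {\em semicuspidal} if $\Res_{\theta,\eta}V\neq0$ implies that $\theta$ is a sum of roots $\preceq\de$ and $\eta$ is a sum of roots $\succeq\de$. The algebra $C_{n\de}$ is the quotient of $R_{n\de}$ by the $1_{\bi}$ which kill all semicuspidal modules. We need two facts from the theory of cuspidal systems \cite{Kcusp,TW}, valid in every characteristic.
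\begin{enumerate}
\item[(S1)] For every irreducible $R_\theta$-module $L$ there are positive roots $\be_1\succeq\dots\succeq\be_k$ with sum $\theta$ such that $\Res_{\be_1,\dots,\be_k}L\neq0$.
\item[(S2)] Up to isomorphism and shift, there are exactly $|\Par_n|$ irreducible semicuspidal $R_{n\de}$-modules.
\end{enumerate}

Return to the balanced preorder and the ground ring $\Z$. Let $\bar R_\theta$ be the quotient of $R_\theta$ by all $1_{\bi}$ such that some prefix of $\bi$ has weight outside $\Qc$. There are obvious homomorphisms $\bar R_\theta\otimes R_\eta\to1_{\theta,\eta}\bar R_{\theta+\eta}1_{\theta,\eta}$. We set $C_{n\de}:=\bar R_{n\de}$, and often write just $C$.

If $\theta\in\Qc$ and $n\de-\theta\in Q_+$, then $n\de-\theta$ is a sum of roots $\succeq\de$. So over a field, the modules over $C$ are exactly the semicuspidal modules. The graded components of $C$ are finitely generated abelian groups. Hence a nonzero left ideal $C1_{\bi}$ remains nonzero modulo some prime $p$, and then $1_{\bi}L\neq0$ for some irreducible $C\otimes\F_p$-module $L$. In particular our definition agrees with that of \cite{KM}, over $\Z$ as well as over fields.

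For a composition $\nu=(n_1,\dots,n_k)$ of $n$, put $C_{\nu\de}:=C_{n_1\de}\otimes\dots\otimes C_{n_k\de}$ and $1_{\nu\de}:=1_{n_1\de,\dots,n_k\de}$. The following lemma is well known.

\begin{Lemma}\label{LHered}
\begin{enumerate}
\item[(i)] If $\bi=\bj\bk\bl$ with $|\bj|\in\Z\de$ and $|\bk|\notin\Qc$, then $1_{\bi}=0$ in $C$.
\item[(ii)] The parabolic embedding induces a homomorphism $C_{\nu\de}\to1_{\nu\de}C1_{\nu\de}$, and $C1_{\nu\de}$ is the $R_{n\de}$-module induced from $C_{\nu\de}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Otherwise $1_{\bi}L\neq0$ for an irreducible $C\otimes\F_p$-module $L$. Apply (S1) to a composition factor of $1_{|\bj|,|\bk|,|\bl|}L$, regarded as an $R_{|\bk|}$-module. Since $|\bk|\notin\Qc$, we have $\be_1\succ\de$. So $L$ has a word with a prefix of weight $|\bj|+\be_1$. This weight is congruent to an element of $\Phi'_+$ modulo $\Z\de$, so it is not in $\Qc$, a contradiction.

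(ii) The homomorphism exists by (i), so $C1_{\nu\de}$ is a quotient of the induced module. A prefix of a shuffle of words is a shuffle of prefixes, so the induced module is itself a $C$-module. It is generated by a vector fixed by $1_{\nu\de}$, which gives the inverse map.
\end{proof}

Let $\nu^*$ be $\nu$ reversed, and let $x\mapsto x^*$ be the flip $C_{\nu\de}\to C_{\nu^*\de}$. Let $w_\nu\in\Si_{nd}$ reverse the order of the $k$ blocks, keeping the order inside each. By (ii), the top quotient of the Mackey filtration \cite[Proposition 2.18]{KL} gives a linear map $\pi:1_{\nu^*\de}C1_{\nu\de}\to C_{\nu^*\de}$ with
\begin{equation}\label{EPi}
\pi(x'\psi_{w_\nu}x)=x'x^*,\qquad\pi(x'hx)=0
\end{equation}
for all $x\in C_{\nu\de}$, $x'\in C_{\nu^*\de}$, and monomials $h$ of length less than $\ell(w_\nu)$.

\subsection{Affine zigzag algebras}
The zigzag algebra $\Zig$ has a basis consisting of orthogonal idempotents $e_j$ for $j\in I'$, elements $a^{i,j}\in e_i\Zig e_j$ of degree $1$ for neighbors $i,j$, and elements $ce_j$ of degree $2$. Here $c=\sum_jce_j$ is central and $a^{i,j}a^{j,i}=ce_i$. All other products of two basis elements of positive degree vanish. Put
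$$\Delta:=\sum_j(e_j\otimes ce_j+ce_j\otimes e_j)+\sum_{i,j\text{ neighbors}}a^{j,i}\otimes a^{i,j}.$$
Subscripts indicate tensor positions in $\Zig^{\otimes n}$, and $e_{\bj}:=e_{j_1}\otimes\dots\otimes e_{j_n}$.

The affine zigzag algebra $W_n$ equals $\Z[z_1,\dots,z_n]\otimes\Zig^{\otimes n}\otimes\Z\Si_n$ as an abelian group. The three factors are subrings, the first two commute, and
\begin{equation}\label{EComm}
s_rF\ba=({}^{s_r}\!F)({}^{s_r}\!\ba)s_r+\frac{F-{}^{s_r}\!F}{z_r-z_{r+1}}\,\Delta_{r,r+1}\ba\qquad(F\in\Z[z_1,\dots,z_n],\ \ba\in\Zig^{\otimes n}).
\end{equation}
The tensor factors may be taken in any order; see \cite[\S3.3]{KM}.

Call a word of weight $\de$ {\em cuspidal} if all its prefixes have weight in $\Qc$. An {\em admissible transposition} exchanges adjacent letters $k,k'$ with $\cc_{kk'}=0$. Let $\sigma_r\in C$ be the product of crossings which exchanges the $r$th and $(r+1)$st blocks of $d$ strands. The next theorem collects what we use from \cite[Lemmas 5.6, 5.7, 6.7, Corollary 5.27, Theorem 6.16]{KM}.

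\begin{Theorem}[Kleshchev--Muth]\label{TKM}
There are cuspidal words $\bb^j$ ending in $j$, and signs $\xi_j$, for $j\in I'$, with the following properties.
\begin{enumerate}
\item[(i)] Let $i,j$ be neighbors. Then $\xi_i\xi_j=-1$. There are cuspidal words $\bv ij$ and $\bv ji$ obtained from $\bb^j$ and $\bb^i$, respectively, by admissible transpositions which do not involve the first or last position.
\item[(ii)] Let $\omega:=\sum_{\bj\in(I')^n}1_{\bb^{j_1}\cdots\bb^{j_n}}$. There is an isomorphism of graded rings $W_n\to\omega C_{n\de}\omega$, compatible with the parabolic homomorphisms, under which
\begin{gather*}
e_{\bj}=1_{\bb^{j_1}\cdots\bb^{j_n}},\qquad z_re_{\bj}=y_{(r-1)d+1}e_{\bj},\qquad c_re_{\bj}=\xi_{j_r}(y_{(r-1)d+1}-y_{rd})e_{\bj},\\
s_re_{\bj}=(\sigma_r+\de_{j_r,j_{r+1}}\xi_{j_r})e_{\bj}.
\end{gather*}
\end{enumerate}
\end{Theorem}

In \cite{KM}, part (ii) is stated for the opposite endomorphism ring of an induced module, which is $C\omega$ by Lemma~\ref{LHered}(ii). From now on we identify $W_n$ with $\omega C\omega$.

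\section{Affine zigzag Schur algebras}

\subsection{Definition}
Put $\chi_j:=-\xi_j$. These signs alternate along the Dynkin diagram. The two alternating choices of signs are exchanged by the automorphism $s_r\mapsto-s_r$, $z_r\mapsto-z_r$ of $W_n$, so the choice does not affect the ring defined below.

Let $\La_n$ be the set of {\em colored compositions} $\la=j_1^{(m_1)}\cdots j_k^{(m_k)}$ with $j_t\in I'$, $m_t\geq1$ and $\sum m_t=n$. When parts $j^{(0)}$ occur in a formula, they are to be deleted. The parts of $\la$ cut $\{1,\dots,n\}$ into intervals, and $\Si_\la$ is the corresponding Young subgroup. Let $\chi_\la$ be the character of $\Si_\la$ which sends the simple transpositions of the $t$th interval to $\chi_{j_t}$. Put
$$e_\la:=e_{j_1}^{\otimes m_1}\otimes\dots\otimes e_{j_k}^{\otimes m_k},\qquad x_\la:=\sum_{w\in\Si_\la}\chi_\la(w)we_\la,\qquad E_n:=\End_{W_n}\Big(\bigoplus_{\la\in\La_n}x_\la W_n\Big).$$
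Since $e_\la W_n$ and $W_ne_\la$ are free over $\Z\Si_\la$, evaluation at $x_\la$ identifies $\Hom_{W_n}(x_\la W_n,x_\mu W_n)$ with
$$H(\la,\mu):=x_\mu W_n\cap W_nx_\la.$$
We write $[h]$ for the homomorphism given by $h\in H(\la,\mu)$. If $h\in H(\la,\mu)$ and $h'\in H(\mu,\mu')$, then $[h'][h]=[h'h/|\Si_\mu|]$.

\begin{Definition}\label{DSchur}
The {\em affine zigzag Schur algebra} $\Sch_n$ is the subring of $E_n$ generated by the degree zero component $(E_n)_0$ and the following maps on the summands $x_\la W_n$:
\begin{enumerate}
\item[(a)] left multiplication by $c_r$ or $a^{i,j}_r$, where $\{r\}$ is the interval of a part $j^{(1)}$ of $\la$;
\item[(b)] left multiplication by $\prod_{r\in B}z_r$, where $B$ is the interval of any part of $\la$.
\end{enumerate}
\end{Definition}

\subsection{The degree zero component}
Suppose that $\la'$ arises from $\la$ by replacing a part $j^{(a+b)}$ with $j^{(a)}j^{(b)}$. Then $x_\la$ lies in both $H(\la,\la')$ and $H(\la',\la)$. The resulting maps are called a {\em split} and a {\em merge}. If $w\in\Si_n$ exchanges the intervals of two adjacent parts of $\la$, keeping the order inside each, we call $[wx_\la]$ a {\em crossing}.

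\begin{Lemma}\label{LZero}
\begin{enumerate}
\item[(i)] The ring $(E_n)_0$ is generated by the identity maps of the summands, the splits, the merges, and the crossings of parts of different colors.
\item[(ii)] For any field $\kk$, the algebra $(E_n)_0\otimes\kk$ has at least $|\Par_n|$ irreducible modules.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The group $H(\la,\mu)_0$ has a basis of signed sums over the double cosets $\Si_\mu w\Si_\la$ with $we_\la=e_\mu w$. Up to sign, each of these is a product of splits, followed by crossings, followed by merges. The merge and split $j^{(a)}j^{(b)}\to j^{(a+b)}\to j^{(b)}j^{(a)}$ compose to a signed sum of all the basis elements. One term is the crossing, and the others involve only crossings of smaller parts. By induction on $a+b$, crossings of equal colors are redundant.

(ii) Truncate to the $\la$ with weakly increasing colors. We obtain the direct sum, over all $n_1+\dots+n_l=n$, of the tensor products over $j\in I'$ of the rings $\End_{\Z\Si_{n_j}}(\bigoplus_\nu M^\nu)$. Here the $M^\nu$ are the Young permutation modules, all twisted by the sign if $\chi_j=-1$. Each factor is Morita equivalent to the classical Schur algebra $S(n_j,n_j)$. Over any field, the irreducible modules of the latter are labelled by the partitions of $n_j$ \cite{Gr}.
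\end{proof}

\subsection{Graded ranks}
For $i,j\in I'$ and $m\geq0$, put
$$h^{i,j}_m:=\begin{cases}\sum_{r=0}^m\dfrac{q^{2r}}{(q^2)_r(q^2)_{m-r}}&\text{if }i=j,\\[2mm]q^{m^2}/(q^2)_m&\text{if $i,j$ are neighbors},\\\de_{m,0}&\text{otherwise.}\end{cases}$$
Let $\la=j_1^{(m_1)}\cdots j_k^{(m_k)}$ and $\mu=i_1^{(n_1)}\cdots i_{k'}^{(n_{k'})}$. Let $\Mat(\mu,\la)$ be the set of non-negative integer matrices $A=(a_{st})$ with row sums $n_s$ and column sums $m_t$. We use the same notation when $\mu$ has no colors.

\begin{Lemma}\label{LRank}
We have $\dim_qH(\la,\mu)=\sum_{A\in\Mat(\mu,\la)}\prod_{s,t}h^{i_s,j_t}_{a_{st}}$.
\end{Lemma}
\begin{proof}
Extend scalars to $\Q$, so that $H(\la,\mu)=x_\mu W_nx_\la$. Filter $W_n$ by the degree in the $z_r$. By \eqref{EComm} the associated graded algebra is the wreath product $\Zig[z]\wr\Si_n$, and by Maschke's theorem we may compute there.

The double cosets in $\Si_\mu\backslash\Si_n/\Si_\la$ are labelled by $\Mat(\mu,\la)$. The double coset $A$ contributes the tensor product, over all $s,t$, of the subspaces of $(e_{i_s}\Zig[z]e_{j_t})^{\otimes a_{st}}$ on which transpositions act by $\chi_{i_s}\chi_{j_t}$. If $i_s=j_t$, this is a symmetric power of $\Q[z]\oplus c\,\Q[z]$. If $i_s,j_t$ are neighbors, it is an exterior power of $a^{i_s,j_t}\Q[z]$. Otherwise it is zero unless $a_{st}=0$.
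\end{proof}

\section{Gelfand--Graev idempotents}

\subsection{Definition}
For a word $\bb=b_1\cdots b_r$, put $\bb^{[m]}:=b_1^m\cdots b_r^m$. We call these $r$ groups of $m$ strands {\em cables}. Put
$$\ga_{\bb,m}:=\ga_{b_1,m}\otimes\dots\otimes\ga_{b_r,m},\qquad\ga_\la:=\ga_{\bb^{j_1},m_1}\otimes\dots\otimes\ga_{\bb^{j_k},m_k}\in C$$
for $\la=j_1^{(m_1)}\cdots j_k^{(m_k)}\in\La_n$. Different $\la$ have different underlying words, so $\ga:=\sum_{\la\in\La_n}\ga_\la$ is an idempotent. Put
$$G(\la,\mu):=\ga_\mu C\ga_\la,\qquad G_n:=\ga C\ga=\bigoplus_{\la,\mu}G(\la,\mu).$$
We regrade $G(\la,\mu)$ by adding $N(\mu)-N(\la)$ to all degrees, where $N(\la):=d\sum_t\binom{m_t}2$. This amounts to shifting the projective modules $C\ga_\la$. Lemma~\ref{LHered}(ii) gives graded concatenation maps
$$G(\la,\mu)\otimes G(\la',\mu')\to G(\la\la',\mu\mu'),$$
which we denote by $\otimes$. The sum of the $G(\la,\mu)$ for which all parts of $\la$ and $\mu$ have size one is $W_n$.

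Write $\ga_\la=\psi_\la y_\la$, where $\psi_\la$ and $y_\la$ are the products of the elements $\psi_0$ and $y_0$ over all cables. For $\varphi\in G(\la,\mu)$, put
$$\varphi^\sharp:=\psi_\la\tau(\varphi)y_\mu\in G(\mu,\la).$$
The identity $\psi_\la y_\la\psi_\la=\psi_\la$ shows that $\sharp$ is an anti-involution of $G_n$. It preserves the new grading, commutes with concatenation, and agrees with $\tau$ on $W_n$.

Let $\bb=b_1\cdots b_d$ be a cuspidal word. Then $b_1=0$ and $|b_1\cdots b_r|=\de-\be_r$, where $\be_1,\dots,\be_{d-1}\in\Phi'_+$ and $\be_d=0$. Since $\be_{r-1}=\be_r+\al_{b_r}$, we have
\begin{equation}\label{EChain}
\big((\be_{r-1},\al_{b_r}),\ (\be_r,\al_{b_r})\big)=\begin{cases}(1,-1)&\text{if }1<r<d,\\(2,0)&\text{if }r=d.\end{cases}
\end{equation}

\subsection{Dots on cables}

\begin{Lemma}\label{LPar}
Let $\be\in\Phi'_+$ and $\theta=m(\de-\be)$. Let $\theta+\eta=\theta'+\eta'$ with $\height\eta=\height\eta'$. Suppose that every simple root $\al_i$ occurring in $\eta'$ has $i\in I'$ and $(\be,\al_i)\geq0$. Then $1_{\theta',\eta'}\bar R_{\theta+\eta}1_{\theta,\eta}$ is zero if $\eta\neq\eta'$, and is the image of $\bar R_\theta\otimes R_\eta$ if $\eta=\eta'$.
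\end{Lemma}
\begin{proof}
Use the double coset decomposition in (K2). A minimal representative $w\neq1$ moves the last strand of the first block into the second block. So if $1_{\theta',\eta'}\psi_w1_{\bi}1_{\theta,\eta}\neq0$, then $\bi$ has a prefix of weight $\theta-\al_i$ with $\al_i$ occurring in $\eta'$. This contradicts Lemma~\ref{LCone}(ii). Hence only $w=1$ contributes.
\end{proof}

Fix $m\geq1$ and an indeterminate $\zeta$. Let $f_r(\zeta)$ be the product of the $\zeta-y$, where $y$ runs over the dots on the $r$th cable.

\begin{Lemma}\label{LCables}
Let $\bb$ be a cuspidal word, $1\leq r\leq d$, and $\bb'=b_1\cdots b_r$.
\begin{enumerate}
\item[(i)] The ring $\ga_{\bb',m}\bar R_{m|\bb'|}\ga_{\bb',m}$ is generated by the coefficients of $f_1,\dots,f_r$.
\item[(ii)] If $r<d$, then $f_r1_{\bi}=f_11_{\bi}$ in $\bar R_{|\bi|}[\zeta]$ for every word $\bi$ beginning with $\bb'^{[m]}$.
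\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Use induction on $r$ and (K3). For the inductive step, apply Lemma~\ref{LPar} with $\be=\be_{r-1}$ and $\eta=\eta'=m\al_{b_r}$, as we may by \eqref{EChain}.

(ii) We prove this by induction on $r<d$, together with the following statement.

\smallskip
$(*_r)$ {\em If $\bi$ begins with $\bb'^{[m]}i$, where $i\in I'$ and $(\be_r,\al_i)\geq0$, then $f_1(y_{rm+1})^{(\be_r,\al_i)}1_{\bi}=0$.}
\smallskip

For $i\neq b_r$, moving strand $rm+1$ to the left across the $r$th cable and back gives
\begin{equation}\label{EDouble}
\pm f_r(y_{rm+1})^{-\cc_{b_r,i}}1_{\bi}.
\end{equation}
If $r=1$, this factors through a word beginning with $i$, so it is zero. Since $(\be_1,\al_i)=-\cc_{0i}$, we get $(*_1)$. Statement (ii) is trivial for $r=1$.

Let $1<r<d$, and let $y$ be the first dot on the $r$th cable. By \eqref{EChain} and $(*_{r-1})$, we have $f_1(y)1_{\bi}=0$. Let $K$ be the polynomial ring on the coefficients of $f_1$. Consider the homomorphism $K\otimes R_{m\al_{b_r}}\to1_{\bi}\bar R_{|\bi|}1_{\bi}$ given by the first and $r$th cables. By (K3) its source is a matrix algebra, so its kernel is generated by an ideal $J$ of the center. The kernel contains $f_1(y)=f_1(y)-f_r(y)$, a polynomial in $y$ of degree less than $m$ with central coefficients. The powers $1,y,\dots,y^{m-1}$ are part of a basis of the polynomial module, so these coefficients lie in $J$. This proves (ii) for $r$.

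It remains to prove $(*_r)$. If $(\be_r,\al_i)=0$, then $1_{\bi}=0$ by Lemma~\ref{LCone}(i). If $(\be_r,\al_i)>0$, then $i\neq b_r$ by \eqref{EChain}, and $(\be_{r-1},\al_i)=(\be_r,\al_i)+\cc_{b_r,i}\geq0$. Apply $(*_{r-1})$ in the middle of the double crossing \eqref{EDouble}. Dots slide through these crossings, so
$$f_1(y_{rm+1})^{(\be_{r-1},\al_i)}f_r(y_{rm+1})^{-\cc_{b_r,i}}1_{\bi}=0.$$
Since $f_r1_{\bi}=f_11_{\bi}$, this is $(*_r)$.
\end{proof}

For a fixed color $j$, put $T_m:=G(j^{(m)},j^{(m)})$, $f:=f_1$ and $g:=f_d$. By the lemma,
\begin{equation}\label{ETGen}
\text{$T_m$ is a commutative ring generated by the coefficients of $f$ and $g$.}
\end{equation}
In particular its degree zero component is spanned by the identity. We map $\Sym_m$ to $T_m$ by evaluating on the dots of the first cable.

\subsection{Splitting}
Let $\la=j_1^{(m_1)}\cdots j_k^{(m_k)}\in\La_n$, and let $\nu=(n_1,\dots,n_{k'})$ be a composition of $n$. Cut the $nd$ target positions into blocks of sizes $n_sd$. For $A\in\Mat(\nu,\la)$, define $u_A\in\Si_{nd}$ as follows. From each cable of the $t$th part of $\la$, it sends the first $a_{1t}$ strands to the first block, the next $a_{2t}$ strands to the second block, and so on. It preserves the order of the strands arriving in each block. Then $u_A$ takes the word of $\la$ to the word of
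$$\la_A:=\big(j_1^{(a_{11})}\cdots j_k^{(a_{1k})}\big)\cdots\big(j_1^{(a_{k'1})}\cdots j_k^{(a_{k'k})}\big).$$
Choose a reduced expression for $u_A$, and put $X_A:=\ga_{\la_A}\psi_{u_A}\ga_\la\in G(\la,\la_A)$.

This element has degree zero. Indeed, the crossings between pieces of different parts contribute zero to the KLR degree, because $(\de,\de)=0$. Two pieces of sizes $a,a'$ of the same part contribute $-aa'\sum_{r>r'}(\al_{b_r},\al_{b_{r'}})=aa'd$. The total is $N(\la)-N(\la_A)$.

If $\la=j^{(m)}$, there is only one matrix $A$. In this case we write $u_\nu:=u_A$, $\spl_\nu:=X_A$ and $\mg_\nu:=\spl_\nu^\sharp$.

\begin{Lemma}\label{LSplit}
\begin{enumerate}
\item[(i)] We have $1_{\nu\de}C\ga_\la=\sum_{A\in\Mat(\nu,\la)}C_{\nu\de}X_A$.
\item[(ii)] Let $\la=j^{(m)}$. Then $\spl_\nu=\psi_{u_\nu}\ga_\la$ for every reduced expression of $u_\nu$. If $F$ is a polynomial in the dots which is symmetric on each cable, then $\spl_\nu F=({}^{u_\nu}\!F)\spl_\nu$.
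\end{enumerate}
\end{Lemma}
\begin{proof}
By (K2), $1_{\nu\de}C\ga_\la$ is the sum of the $C_{\nu\de}\psi_w\ga_\la$, where $w$ preserves the order of the strands arriving in each block. If $w$ reverses two adjacent strands of a cable, choose a reduced expression ending in that transposition. Then $\psi_w\ga_\la=0$ by (K3). Each remaining $w$ is determined by the numbers $a_{s,t,r}$ of strands which it sends from the $r$th cable of the $t$th part to the $s$th block.

Suppose that $1_{\nu\de}\psi_w\ga_\la\neq0$. We show that $a_{s,t,r}=a_{s,t,1}$ for all $s$, by lexicographic induction on $(t,r)$. Let $r>1$, and write $\bb=\bb^{j_t}$ and $a=a_{s,t,1}$. By induction, the target word contains
$$(b_1\cdots b_{r-1})^{[a]}\,b_r^{a_{s,t,r}}$$
immediately after a prefix with weight in $\Z\de$. By \eqref{EChain} and Lemma~\ref{LCone}(i), we have $a(\de-\be_r)+\al_{b_r}\notin\Qc$. So Lemma~\ref{LHered}(i) gives $a_{s,t,r}\leq a_{s,t,1}$. Both sides sum to $m_t$ over $s$, so equality holds. Thus $w=u_A$ for some $A$.

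Let $V_N$ be the sum of the $C_{\nu\de}\psi_{u_B}\ga_\la$ with $\ell(u_B)<N$. We have shown that $1_{\nu\de}h\ga_\la\in V_N$ for all monomials $h$ of length less than $N$. Take $N=\ell(u_A)$. By (K1), the class of $\psi_{u_A}\ga_\la$ modulo $V_N$ does not depend on the reduced expression. If $s_r$ is a transposition inside a cable of $\la_A$, then $s_ru_A=u_As_{r'}$ has length $N+1$, and $s_{r'}$ is inside a cable of $\la$. By (K1) and (K3), $\psi_r$ kills this class. Hence $\ga_{\la_A}$ fixes it, that is,
$$X_A\equiv\psi_{u_A}\ga_\la\pmod{V_N}.$$
Part (i) follows by induction on $N$. In (ii) we have $V_N=0$, and the last assertion follows from (K1), because $F$ commutes with $\ga_\la$.
\end{proof}

By part (ii), the elements $\spl_\nu$ are associative: splitting the parts of $\spl_\nu$ further gives $\spl_{\nu'}$ for the refinement $\nu'$, since no two strands cross twice. The same holds for the $\mg_\nu$. For $\la\in\La_n$, put
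$$S_\la:=\spl_{(1^{m_1})}\otimes\dots\otimes\spl_{(1^{m_k})}\in\omega C\ga_\la.$$

\begin{Lemma}\label{LSM}
For a suitable sign, the element $M_\la:=\pm S_\la^\sharp$ satisfies
$$S_\la M_\la=x_\la,\qquad M_\la S_\la=|\Si_\la|\ga_\la,\qquad wS_\la=\chi_\la(w)S_\la,\qquad M_\la w=\chi_\la(w)M_\la\qquad(w\in\Si_\la).$$
\end{Lemma}
\begin{proof}
We may assume that $\la=j^{(m)}$. Write $S=S_\la$, $x=x_\la$ and $u=u_{(1^m)}$. Then
$$SS^\sharp=\psi_u\psi_\la\tau(\psi_u).$$
The underlying permutation is $w_{(1^m)}$, and the expression is reduced, since
$$2\tbinom d2\tbinom m2+d\tbinom m2=d^2\tbinom m2.$$
By \eqref{ETGen}, $S^\sharp S=\kappa\ga_\la$ for some $\kappa\in\Z$.

Let $m=2$. The permutation $w_{(1,1)}$ has only one reduced expression up to commutations. So Theorem~\ref{TKM} gives $SS^\sharp=\sigma_1e_\la=\chi_jx$. Squaring gives $\kappa=2\chi_j$. Hence $\chi_jxS=SS^\sharp S=2\chi_jS$, that is, $s_1S=\chi_jS$.

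For any $m$, associativity now gives $s_rS=\chi_jS$ for all $r$. Applying $\sharp$, which fixes $s_re_\la$, gives $S^\sharp s_r=\chi_jS^\sharp$. Thus the degree zero element $SS^\sharp\in e_\la W_me_\la$ is an integer multiple of $x$. Apply \eqref{EPi} with $\nu=(1^m)$. We have $\pi(SS^\sharp)=e_\la$. By the formula for $s_r$ in Theorem~\ref{TKM}, $\pi(we_\la)$ is $e_\la$ if $w$ is the longest element of $\Si_m$, and is zero otherwise. Therefore $SS^\sharp=\pm x$. Finally, $x^2=m!\,x$ gives $M_\la S_\la=m!\,\ga_\la$.
\end{proof}

\subsection{The comparison map}
For $\varphi\in G(\la,\mu)$, Lemma~\ref{LSM} shows that $S_\mu\varphi M_\la\in H(\la,\mu)$. Define
\begin{equation}\label{EPsi}
\Psi:G_n\to E_n,\qquad\varphi\mapsto[S_\mu\varphi M_\la].
\end{equation}

\begin{Lemma}\label{LPsi}
The map $\Psi$ is a homomorphism of graded rings, and becomes an isomorphism over $\Q$. It maps $(G_n)_0$ onto $(E_n)_0$.
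\end{Lemma}
\begin{proof}
It is multiplicative because $M_\mu S_\mu=|\Si_\mu|\ga_\mu$. Over $\Q$ its inverse is $[h]\mapsto M_\mu hS_\la/(|\Si_\mu||\Si_\la|)$.

By associativity, $\Psi$ sends $\spl_{(a,b)}$ and $\mg_{(a,b)}$, concatenated with identities, to the splits and merges up to sign. By Lemma~\ref{LZero}(i), it remains to obtain the crossing from $\la=i^{(a)}j^{(b)}$ to $\mu=j^{(b)}i^{(a)}$, where $i\neq j$. Let $\nu=(a,b)$ and $X:=\ga_\mu\psi_{w_\nu}\ga_\la$. This has degree zero. Only one double coset preserves the colors, so $S_\mu XM_\la=\kappa wx_\la$, where $[wx_\la]$ is the crossing and $\kappa\in\Z$. By Theorem~\ref{TKM}, $we_\la=\psi_{w_\nu}e_\la$ for some reduced expression. Applying \eqref{EPi} gives $x_\mu=S_\mu M_\mu=\kappa x_\mu$. So $\kappa=1$.
\end{proof}

\section{Morphisms between single parts}

Fix $j\in I'$ and $m\geq1$. In this section we write $x,S,M$ for $x_\la,S_\la,M_\la$ with $\la=j^{(m)}$. Let
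$$P_m:=\Z[z_1,\dots,z_m,c_1,\dots,c_m]/(c_1^2,\dots,c_m^2)\subseteq e_\la W_me_\la.$$
By Theorem~\ref{TKM}, $T_1=P_1=\Z[z,c]/(c^2)$.

By \eqref{ETGen} and Lemma~\ref{LSplit}(ii), for each $\varphi\in T_m$ there is $\tilde\varphi\in P_m$ with $S\varphi=\tilde\varphi S$. It is unique, since $S\varphi M=\tilde\varphi x$. The map $\varphi\mapsto\tilde\varphi$ is a ring homomorphism, and
\begin{equation}\label{EFG}
\tilde f=\prod_{r=1}^m(\zeta-z_r),\qquad\tilde g=\prod_{r=1}^m(\zeta-z_r-\chi_jc_r).
\end{equation}

Let $\nu=(k,m-k)$, $\la'=j^{(k)}j^{(m-k)}$, and $h\in T_k\otimes T_{m-k}$, with image $\tilde h\in P_k\otimes P_{m-k}=P_m$. Then
\begin{equation}\label{EShuffle}
(\mg_\nu\,h\,\spl_\nu)^\sim x=\pm\sum_w\chi_\la(w)w\,\tilde h\,x,
\end{equation}
where $w$ runs over the minimal representatives of $\Si_m/\Si_{\la'}$. Indeed, $S\,\mg_\nu$ and $\sum_w\chi_\la(w)wS_{\la'}$ both give $\pm x$ when multiplied on the right by $M_{\la'}$. Over $\Q$ the element $M_{\la'}$ has a right inverse, so they agree up to sign over $\Q$. This gives \eqref{EShuffle}, since $W_m$ is torsion-free.

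\subsection{Endomorphisms}
At this stage we do not know that $T_m$ is torsion-free. The next lemma gives this in low degrees, which is all that we need.

\begin{Lemma}\label{LLow}
The map $\varphi\mapsto\tilde\varphi$ is injective in degrees at most $2m$.
\end{Lemma}
\begin{proof}
By \eqref{ETGen}, $T_m$ is a quotient of the polynomial ring on the $2m$ non-leading coefficients of $f$ and $g$. It suffices to show that \eqref{EFG} embeds this polynomial ring in $P_m$ in degrees at most $2m$. We may work over $\Q$. By Newton's identities, the polynomial ring has homogeneous free generators which map to
$$\sum_rz_r^k\qquad\text{and}\qquad\sum_rc_rz_r^{k-1}\qquad(1\leq k\leq m).$$
A monomial of degree at most $2m$ in these has $N\leq m$ factors. Expand it in $P_m=P_1^{\otimes m}$. The terms with $N$ non-trivial tensor factors form a positive multiple of a single $\Si_m$-orbit sum, which determines the monomial. All other terms have fewer non-trivial tensor factors. So these monomials are linearly independent.
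\end{proof}

Put
$$J_m:=\mg_{(m-1,1)}\,(T_{m-1}\otimes cT_1)\,\spl_{(m-1,1)}\subseteq T_m.$$
By Lemma~\ref{LSplit}(ii), this is an ideal. By \eqref{EShuffle} and \eqref{EComm}, its image in $P_m$ lies in the ideal $(c_1,\dots,c_m)$.

\begin{Lemma}\label{LIdeal}
We have $T_m=\Sym_m+J_m$.
\end{Lemma}
\begin{proof}
We work with power series in $\zeta^{-1}$. Write $g/f=1+\sum_{k\geq1}H_k\zeta^{-k}$, with $H_k\in T_m$ of degree $2k$. By \eqref{ETGen}, the ring $T_m$ is generated by $\Sym_m$ and $H_1,\dots,H_m$. So it suffices to show that $H_k\in J_m$ for $k\leq m$.

Put $t_r:=\chi_js_r$ and $\eta_r:=\chi_jc_r/(\zeta-z_r)$. Then $t_rx=x$ and $\tilde g/\tilde f=\prod_r(1-\eta_r)$. On $e_\la$ we have $\Delta_{r,r+1}=c_r+c_{r+1}$, so \eqref{EComm} gives
$$t_r\eta_{r+1}=\eta_rt_r-\eta_r\eta_{r+1}.$$
Also $t_r$ commutes with $\eta_{r'}$ for $r'>r+1$. By descending induction on $r$,
$$t_rt_{r+1}\cdots t_{m-1}\,\eta_m\,x=\eta_r\prod_{r'>r}(1-\eta_{r'})\,x.$$
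The sum over $r=1,\dots,m$ telescopes to $(1-\tilde g/\tilde f)x$. Take the coefficient of $\zeta^{-k}$ and use \eqref{EShuffle}. We find that $H_k$ and $\pm\mg_{(m-1,1)}(1\otimes cz^{k-1})\spl_{(m-1,1)}$ have the same image in $P_m$. For $k\leq m$ they are equal by Lemma~\ref{LLow}.
\end{proof}

\subsection{Spanning sets}
Fix a homogeneous basis of each $\Sym_k$.

\begin{Proposition}\label{PSingle}
Let $i,j\in I'$ and $m\geq1$.
\begin{enumerate}
\item[(i)] The group $G(j^{(m)},j^{(m)})$ is spanned by the elements
$$\mg_\nu\,(F\otimes cz^{k_1}\otimes\dots\otimes cz^{k_r})\,\spl_\nu,$$
where $0\leq r\leq m$, $\nu=(m-r,1^r)$, $k_1\geq\dots\geq k_r\geq0$, and $F$ runs over the basis of $\Sym_{m-r}$.
\item[(ii)] If $i,j$ are neighbors, $G(j^{(m)},i^{(m)})$ is spanned by the elements $FY$, where $F$ runs over the basis of $\Sym_m$ and
$$Y:=M_{i^{(m)}}\,(a^{i,j}z^{m-1}\otimes a^{i,j}z^{m-2}\otimes\dots\otimes a^{i,j})\,S_{j^{(m)}}.$$
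\item[(iii)] If $\cc_{ij}=0$, then $G(j^{(m)},i^{(m)})=0$.
\end{enumerate}
In each case the degrees of the spanning elements have generating function $h^{i,j}_m$.
\end{Proposition}
\begin{proof}
(i) By Lemma~\ref{LIdeal}, induction on $m$, and associativity, the stated elements span if we allow $k_1,\dots,k_r$ in any order. We have $(c_s+c_{s+1})c_sc_{s+1}=0$. So by \eqref{EComm}, conjugating $cz^{k_1}\otimes\dots\otimes cz^{k_r}$ by $w\in\Si_r$ just permutes the exponents. By Lemma~\ref{LSM} and associativity, $\mg_\nu$ absorbs $w$ and $\spl_\nu$ absorbs $w^{-1}$, with the same sign. Hence the order of the exponents is irrelevant.

(iii) Apply Lemma~\ref{LPar} with $\be=\al_j$, $\eta=m\al_j$ and $\eta'=m\al_i$.

(ii) The crossing of two adjacent cables with different letters intertwines the nil-Hecke algebras acting on them. For an admissible transposition it is invertible and has degree zero. By Theorem~\ref{TKM}(i), we may therefore compute with $\ga_{\bv ij,m}$ and $\ga_{\bv ji,m}$ in place of $\ga_{j^{(m)}}$ and $\ga_{i^{(m)}}$. This does not change $f$ or $g$.

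Let $\Xi\in G(j^{(m)},i^{(m)})$ be the crossing of the last two cables. It has degree $m^2$. Apply Lemma~\ref{LPar} with $\be=\al_i+\al_j$ and $\eta=\eta'=m\be$. Together with Lemma~\ref{LCables}(i) and (K3), it shows that $G(j^{(m)},i^{(m)})$ is spanned by the products of $\Xi$ with polynomials symmetric on each cable. Each cable occupies one of the first $d-1$ places in $\bv ij$ or in $\bv ji$. So Lemma~\ref{LCables}(ii) gives
$$G(j^{(m)},i^{(m)})=\Sym_m\cdot\,\Xi.$$
Since $Y$ has degree $m^2$, we get $Y=\kappa\Xi$ for some $\kappa\in\Z$. Exchanging $i$ and $j$ gives $Y'=\kappa'\Xi'$ in $G(i^{(m)},j^{(m)})$. We show that $\kappa\kappa'=\pm1$.

Let $V:=\prod_{r<r'}(z_r-z_{r'})$. The quadratic relation gives $\Xi'\Xi=\pm\prod_yf_{d-1}(y)$, where $y$ runs over the dots on the last cable. Since $f_{d-1}=f$, formula \eqref{EFG} gives
$$(\Xi'\Xi)^\sim=\pm\prod_{r,r'}(z_r+\chi_jc_r-z_{r'})=\pm c_1\cdots c_mV^2.$$
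On the other hand, $\Delta_{r,r+1}(a^{i,j})^{\otimes m}=0$. So \eqref{EComm} gives $w(a^{i,j})^{\otimes m}F=(a^{i,j})^{\otimes m}({}^w\!F)w$ for all $w\in\Si_m$ and all polynomials $F$ in the $z_r$. Using Lemma~\ref{LSM} and $\chi_i\chi_j=-1$, we obtain
$$S_{i^{(m)}}Y=x_{i^{(m)}}(a^{i,j})^{\otimes m}z_1^{m-1}\cdots z_{m-1}S_{j^{(m)}}=\pm(a^{i,j})^{\otimes m}VS_{j^{(m)}}.$$
The same holds for $Y'$, so $(Y'Y)^\sim=\pm c_1\cdots c_mV^2$. This element of $P_m$ is nonzero. Hence $\kappa\kappa'=\pm1$ and $Y=\pm\Xi$.

The assertion about degrees follows from $\dim_q\Sym_k=1/(q^2)_k$.
\end{proof}

\section{The imaginary strata}

\subsection{A basis}
Let $\la=j_1^{(m_1)}\cdots j_k^{(m_k)}$ and $\mu=i_1^{(n_1)}\cdots i_{k'}^{(n_{k'})}$ lie in $\La_n$.

\begin{Proposition}\label{PBasis}
The group $G(\la,\mu)$ is free, with basis
\begin{equation}\label{EBasis}
\Big(\bigotimes_s\mg_{(a_{s1},\dots,a_{sk})}\Big)\Big(\bigotimes_s\bigotimes_t\varphi_{st}\Big)X_A.
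\end{equation}
Here $A$ runs over $\Mat(\mu,\la)$, and $\varphi_{st}$ runs over the spanning set of $G(j_t^{(a_{st})},i_s^{(a_{st})})$ from Proposition~\ref{PSingle}, with $\varphi_{st}=1$ if $a_{st}=0$. In particular $\Psi$ is injective.
\end{Proposition}
\begin{proof}
By Lemma~\ref{LSplit}(i),
$$G(\la,\mu)=\sum_A\Big(\bigotimes_sG\big(j_1^{(a_{s1})}\cdots j_k^{(a_{sk})},\,i_s^{(n_s)}\big)\Big)X_A.$$
Applying the same lemma to $i_s^{(n_s)}$, and then applying $\sharp$, gives
$$G\big(j_1^{(a_{s1})}\cdots j_k^{(a_{sk})},\,i_s^{(n_s)}\big)=\mg_{(a_{s1},\dots,a_{sk})}\bigotimes_tG\big(j_t^{(a_{st})},i_s^{(a_{st})}\big).$$
So the elements \eqref{EBasis} span. Their degrees have generating function $\sum_A\prod_{s,t}h^{i_s,j_t}_{a_{st}}$. By Lemmas~\ref{LRank} and \ref{LPsi}, this is $\dim_qG(\la,\mu)$. An abelian group of rank $N$ generated by $N$ elements is free on them. Finally, the kernel of $\Psi$ is torsion by Lemma~\ref{LPsi}, so it is zero.
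\end{proof}

\subsection{Proof of the main theorem}

\begin{Theorem}\label{TMain}
The map $\Psi$ is an isomorphism of graded rings $G_n\to\Sch_n$, and $C\ga C=C$. Consequently $C_{n\de}\otimes\kk$ is graded Morita equivalent to $\Sch_n\otimes\kk$ for every commutative ring $\kk$.
\end{Theorem}
\begin{proof}
Let $G'\subseteq\bigoplus_nG_n$ be the smallest subgroup which is closed under products and concatenation, and contains the following elements: all elements of degree zero, the elements $ce_j,a^{i,j}\in W_1$, and the elements $z_1\cdots z_m\in T_m$ for all colors and all $m$. By Lemmas~\ref{LPsi} and \ref{LSplit}(ii), we have $\Psi(G'\cap G_n)=\Sch_n$. We must show that $G'$ contains every $G_n$.

We first show that $T_m\subseteq G'$, by induction on $m$. By induction, $J_m\subseteq G'$. For $1\leq k\leq m$, consider
$$D_k:=\mg_{(k,m-k)}(z_1\cdots z_k\otimes1)\spl_{(k,m-k)}\in G'.$$
By \eqref{EShuffle} and \eqref{EComm}, $\tilde D_k$ is congruent modulo $(c_1,\dots,c_m)$ to the $k$th elementary symmetric polynomial in the $z_r$, up to sign. By Lemma~\ref{LIdeal}, $D_k=F+\varphi$ with $F\in\Sym_m$ and $\varphi\in J_m$. Since $\tilde\varphi\in(c_1,\dots,c_m)$, the polynomial $F$ is that elementary symmetric polynomial, up to sign. It lies in $G'$, since $D_k$ and $\varphi$ do. Thus $\Sym_m\subseteq G'$, and so $T_m\subseteq G'$.

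The elements $Y$ of Proposition~\ref{PSingle}(ii) also lie in $G'$. Hence all elements \eqref{EBasis} lie in $G'$. Together with Proposition~\ref{PBasis}, this proves that $\Psi:G_n\to\Sch_n$ is an isomorphism.

Now let $p$ be a prime. The algebra $\ga(C\otimes\F_p)\ga\cong\Sch_n\otimes\F_p$ is non-negatively graded, with degree zero component $(E_n)_0\otimes\F_p$. By Lemma~\ref{LZero}(ii), it has at least $|\Par_n|$ irreducible graded modules up to shift. These correspond bijectively to the irreducible $C\otimes\F_p$-modules not killed by $\ga$. By (S2), no irreducible module is killed by $\ga$.

If $C/C\ga C$ were nonzero, it would be nonzero modulo some prime $p$, since its graded components are finitely generated. It would then have an irreducible module over $\F_p$, which is killed by $\ga$. Therefore $C\ga C=C$. This equality survives extension of scalars and gives the Morita equivalence.
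\end{proof}

\begin{Remark}
The ring $\Sch_n$ is smaller than $E_n$, as was first observed for type ${\tt A}_1^{(1)}$ in \cite{MM}. For example, by \eqref{EShuffle} the degree four basis elements of $T_2$ map, up to sign, to
$$(z_1+z_2)^2,\quad z_1z_2,\quad z_1c_2+z_2c_1+\chi_jc_1c_2,\quad z_1c_1+z_2c_2-\chi_jc_1c_2,\quad2c_1c_2,$$
for a suitable basis of $\Sym_2$. So left multiplication by $c_1c_2$ on $x_{j^{(2)}}W_2$ lies in $E_2$ but not in $\Sch_2$.
\end{Remark}

\subsection{Arbitrary convex preorders}\label{SSOrders}
In this subsection $\kk$ is a field, modules are finitely generated, and $\preceq$ is any convex preorder. We use the reflection functors of Murata \cite[Theorem 1.4.1]{Mu2}; see also \cite{KKOP}. For $i\in I$, they give an equivalence $\mathcal T_i$ from the category of graded KLR modules with no word beginning in $i$ to the category of those with no word ending in $i$. It sends $R_\theta$-modules to $R_{s_i\theta}$-modules, commutes with shifts, and satisfies $\mathcal T_i(V\circ V')\cong\mathcal T_iV\circ\mathcal T_iV'$ for the induction product $\circ$.

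\begin{Theorem}\label{TOrders}
Over any field $\kk$, and for any convex preorder, $C_{n\de}$ is graded Morita equivalent to $\Sch_n\otimes\kk$.
\end{Theorem}
\begin{proof}
Let $\be\in\Phi'$. By convexity, the positive roots congruent to $\be$ modulo $\Z\de$ all lie on one side of $\de$, and those congruent to $-\be$ lie on the other side. The set of $\be$ for which they lie above $\de$ is closed under addition within $\Phi'$, so it is a positive system. Hence there is a real-valued linear form $\varpi$ on the root lattice with $\varpi(\de)=0$ which is positive on the roots $\succ\de$ and negative on the roots $\prec\de$.

Call an $R_{n\de}$-module {\em $\varpi$-semistable} if $\varpi\leq0$ on the weights of all prefixes of its words. A semicuspidal module is $\varpi$-semistable. Conversely, if $\Res_{\theta,\eta}V\neq0$ violates semicuspidality, then (S1) gives a word of $V$ with a prefix of weight $\be\succ\de$, or of weight $n\de-\be$ with $\be\prec\de$. So the two notions coincide.

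Let $i\in I'$ with $\varpi(\al_i)>0$, and put $\varpi':=\varpi\circ s_i$. The $\varpi$-semistable modules lie in the source of $\mathcal T_i$, and the $\varpi'$-semistable modules lie in its target. We claim that $\mathcal T_i$ matches them. It suffices to consider an irreducible module $L$ in the source.

Suppose that $L$ is not $\varpi$-semistable. Choose $\theta$ with $\Res_{\theta,\eta}L\neq0$ and $\varpi(\theta)>0$ maximal. Then $L$ is a quotient of $L_1\circ L_2$, for an irreducible submodule $L_1\boxtimes L_2$ of this restriction. No word of $L_1$ begins with $i$, and by maximality no word of $L_2$ does. So $\mathcal T_iL$ is a quotient of $\mathcal T_iL_1\circ\mathcal T_iL_2$. It has a word with a prefix of weight $s_i\theta$, and $\varpi'(s_i\theta)>0$. Thus $\mathcal T_iL$ is not $\varpi'$-semistable.

The converse is the same argument with $\mathcal T_i^{-1}$ and $\varpi'$. There no word of $L_2$ ends in $i$ automatically, and no word of $L_1$ ends in $i$ by maximality, since $\varpi'(\al_i)<0$.

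The finite Weyl group acts transitively on positive systems. So a sequence of the equivalences $\mathcal T_i^{\pm1}$ reduces us to the case where $\varpi(\al_i)>0$ for all $i\in I'$. This is the balanced case, to which Theorem~\ref{TMain} applies.
\end{proof}

\subsection{Affine webs}\label{SSWebs}
Let $\bar\Zig$ be $\Zig$ regarded as a superalgebra in which the $a^{i,j}$ are odd. Its distinguished even subalgebra is the span of the $e_j$. The affine web category of $\bar\Zig$ is a monoidal supercategory defined by generators and relations in \cite{DKM}, extending \cite{DKMZ}. Its objects are the colored compositions. We work over $\Z$ and put $\Web_n:=\bigoplus_{\la,\mu\in\La_n}\Hom(\la,\mu)$. We use only the following facts from these two papers.
\begin{enumerate}
\item[(W1)] The morphisms are generated by splits, merges, crossings, coupons labelled by $\bar\Zig$ on strands of thickness one, and dots on strands of any thickness. Coupons on thicker strands are scalars.
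\item[(W2)] The morphism spaces are free over $\Z$. The morphisms between sequences of $n$ strands of thickness one form Savage's affine wreath product algebra $\bar W_n$ of $\bar\Zig$ \cite{Sa}.
\item[(W3)] Splits and merges are associative, and crossings slide through splits. The complete split $\bar S_\la$ and complete merge $\bar M_\la$ satisfy $\bar M_\la\bar S_\la=|\Si_\la|$ and $\bar S_\la\bar M_\la=\sum_{w\in\Si_\la}w$. A dot passes through a split to give a dot on each branch.
\end{enumerate}

The algebra $\bar W_n$ depends on a trace with $\tr(e_j)=\tr(a^{i,j})=0$ and $\tr(ce_j)=\pm1$. Changing these signs only changes the signs of the dots on some colors. We take $\tr(ce_j)=\chi_j$, which is supersymmetric. Then $\bar W_n$ is generated by the super wreath product $\bar\Zig\wr\Si_n$ and commuting even dots $\bar z_r$ which centralize $\bar\Zig^{\otimes n}$. The transposition $\bar s_r$ commutes with $\bar z_{r'}$ for $r'\neq r,r+1$, and
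\begin{equation}\label{ESuper}
\bar s_r\bar z_r=\bar z_{r+1}\bar s_r-\sum_bb_rb^\vee_{r+1}.
\end{equation}
Here $b$ runs over the standard basis of $\bar\Zig$, and the dual basis is
$$e_j^\vee=\chi_jce_j,\qquad(ce_j)^\vee=\chi_je_j,\qquad(a^{i,j})^\vee=\chi_ja^{j,i}.$$

\begin{proof}[Proof of Theorem B]
Put $\epsilon(i,j):=-1$ if $\chi_i=\chi_j=-1$, and $\epsilon(i,j):=1$ otherwise. Thus $\epsilon(j,j)=\chi_j$, and $\epsilon(i,j)=1$ for neighbors. Define $\iota:\bar W_n\to W_n$ by fixing the $e_{\bj}$ and $c_r$, and sending
$$a_r^{i,j}e_{\bj}\mapsto\chi_{j_1}\cdots\chi_{j_{r-1}}a_r^{i,j}e_{\bj},\qquad\bar s_re_{\bj}\mapsto\epsilon(j_r,j_{r+1})s_re_{\bj},\qquad\bar z_r\mapsto-z_r.$$
An arrow changes the sign $\chi$ of its strand. So the images of arrows on different strands anticommute, and the relations of the super wreath product hold. Moreover, $\iota$ sends $\sum_bb_rb^\vee_{r+1}e_{\bj}$ to $\epsilon(j_r,j_{r+1})\Delta_{r,r+1}e_{\bj}$. So \eqref{ESuper} follows from \eqref{EComm}. Thus $\iota$ is a ring homomorphism. It matches the standard bases up to sign, so it is an isomorphism. It sends $\bar S_\la\bar M_\la$ to $x_\la$.

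As in \eqref{EPsi}, (W2) and (W3) now give a ring homomorphism
$$\Web_n\to E_n,\qquad\varphi\mapsto[\iota(\bar S_\mu\varphi\bar M_\la)]\qquad(\varphi\in\Hom(\la,\mu)).$$
Its kernel is torsion, so it is injective by (W2). By (W3) it sends splits, merges and crossings to the maps of the same names in $(E_n)_0$, up to sign. It sends the coupons $ce_j,a^{i,j}$ and the dots to the maps (a) and (b) of Definition~\ref{DSchur}, up to sign. By (W1) and Lemma~\ref{LZero}(i), its image is $\Sch_n$. The last assertion of Theorem B follows from Theorem~\ref{TOrders}.
\end{proof}

\end{document}
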